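# A short proof of the Addario-Berry–Broutin–Lugosi theorem on the resistance of random trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Give each edge in generation $d$ of a binary tree the resistance $2^dX_e$, where the $X_e$ are i.i.d., bounded away from $0$ and $\infty$, with mean $\mu$ and variance $\sigma^2$. Addario-Berry, Broutin and Lugosi proved that the resistance across $n$ generations has mean $\mu n-(\sigma^2/\mu)\ln n+O(1)$, bounded variance and uniformly sub-Gaussian tails. We prove the whole theorem in two elementary steps. One induction, using the addition formula for $\cosh$, gives all the concentration statements. The mean then follows by subtracting two instances of the estimate "harmonic mean $\approx$ mean $-$ variance/mean".

## 1. The theorem and earlier work

Fix $0<a<b$, and let $X$ be a random variable with values in $[a,b]$, mean $\mu$ and variance $\sigma^2$. As in [1], let $T_n$ be the binary tree rooted at an edge, with $2^d$ edges in generation $d$ for $d=0,\dots,n-1$. An edge $e$ in generation $d$ has resistance $2^dX_e$, where the $X_e$ are independent copies of $X$. Let $R_n$ be the effective resistance between the root and the set of leaves, and let $C_n=1/R_n$.

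All constants in $O(\cdot)$ depend only on $a$ and $b$. Those in $O_q(\cdot)$ may also depend on $q$.

**Theorem.**

**(i)** *There is a constant $K=K(a,b)$ such that, for all $n\ge1$ and $t>0$,*
$$\mathbf P\big(|R_n-\mathbf ER_n|\ge t\big)\le 2e^{-t^2/(2K)}.$$
*Moreover, $\mathbf E|R_n-\mathbf ER_n|^q=O_q(1)$ for every $q\ge1$, and*
$$\operatorname{Var}R_n=O(1),\qquad \operatorname{Var}C_n=O(n^{-4}).$$

**(ii)** *There is a number $c=O(1)$, depending on the law of $X$, such that for all $n\ge2$,*
$$\mathbf ER_n=\mu n-\frac{\sigma^2}{\mu}\ln n+c+O\Big(\frac{\ln n}{n}\Big),$$
$$\mathbf EC_n=\frac1{\mu n}+\frac{\sigma^2\ln n}{\mu^3n^2}-\frac{c}{\mu^2n^2}+O\Big(\frac{\ln^2n}{n^3}\Big).$$

**Previous results.** Addario-Berry, Broutin and Lugosi [1, Theorems 2, 5 and 7] proved (i), and proved (ii) with errors $O(1)$ and $O(n^{-2})$ respectively. Their proof has three parts.

1. The variance bounds come from the Efron–Stein inequality, applied recursively.
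2. The means come from a third-order expansion of the recursion for $\mathbf EC_n$. This gives an implicit recursion for $1/\mathbf EC_n$, which is solved using two auxiliary correction sequences.
3. The tail bound needs a separate argument. It combines Thomson's principle, Rayleigh monotonicity, a bound on the current through each edge, and an exponential Efron–Stein inequality of Boucheron et al.

Chen, Hu and Lin [2] extended the expansion of $\mathbf EC_n$ to Galton–Watson trees under moment assumptions. They obtained the term containing $c$ and the error stated above [2, Theorem 1.3], and they identified the limiting fluctuations. Their proof of the expansion analyses coupled recursions for the first three moments of $C_n$, and they do not treat tail bounds. Rousselin [3] studied a related model with multiplicative weights. I know of no proof of the full theorem of [1] simpler than the original.

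**What is new.** The contribution is the proof.

- Parts 1 and 3 are replaced by one induction on a moment generating function (Section 3). It uses no flows, variational principles, martingales or concentration theorems.
- Part 2 is replaced by a cancellation (Section 4). The parallel step preserves the harmonic mean exactly, while the series step adds $\mu$ to the mean and $\sigma^2$ to the variance. One subtraction then gives an explicit recursion that displays the logarithmic term.

The only outside tools are the series and parallel laws, the inequalities of Jensen and Markov, and the bound $\cosh x\le e^{x^2/2}$.

Several ideas are retained from [1]: the recursion (1) below, the observation that averaging contracts the fluctuations of the conductance, and the use of $1/\mathbf EC_n$ with a final summation in two passes. Symmetrization by an independent copy and the second-order expansion of a harmonic mean are classical devices. No result of [1]–[3] is used.

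## 2. The recursion

The tree $T_{n+1}$ consists of one edge in series with two parallel copies of $T_n$ whose resistances have been doubled. Only distributions matter, so by the series and parallel laws we may write
$$R_{n+1}=X+H_n,\qquad \frac1{H_n}=\frac{C_n+C_n'}2, \tag{1}$$
where $X,C_n,C_n'$ are independent and $C_n'$ has the law of $C_n$. Since $R_1$ has the law of $X$, induction gives
$$an\le R_n\le bn,\qquad an\le H_n\le bn. \tag{2}$$

## 3. Concentration: proof of (i)

Let tildes denote an independent copy of the whole family of variables in (1). The difference $C_n-\tilde C_n$ is symmetric, so for real $\lambda$ we may set
$$M_n(\lambda)=\mathbf E\,e^{\lambda(C_n-\tilde C_n)}=\mathbf E\cosh\big(\lambda(C_n-\tilde C_n)\big).$$
Put $\delta=(b-a)/a^2$.

Since $R_{n+1}\ge H_n$ and $\tilde R_{n+1}\ge\tilde H_n$,
$$|C_{n+1}-\tilde C_{n+1}|=\frac{|\tilde R_{n+1}-R_{n+1}|}{R_{n+1}\tilde R_{n+1}}\le\frac{|\tilde H_n-H_n+\tilde X-X|}{H_n\tilde H_n}=|U+V|,$$
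where
$$U=\frac1{H_n}-\frac1{\tilde H_n}=\frac{C_n-\tilde C_n}2+\frac{C_n'-\tilde C_n'}2,\qquad V=\frac{\tilde X-X}{H_n\tilde H_n}.$$

The two summands of $U$ are independent and symmetric, so $\mathbf E\cosh(\lambda U)=M_n(\lambda/2)^2$. By (2), $|V|\le\delta/n^2$. Given $(H_n,\tilde H_n)$, the variable $U$ is fixed and $V$ is symmetric, so $\mathbf E[\sinh(\lambda U)\sinh(\lambda V)]=0$. As $\cosh x$ increases with $|x|$, the addition formula for $\cosh$ gives
$$M_{n+1}(\lambda)\le\mathbf E\big[\cosh(\lambda U)\cosh(\lambda V)\big]\le M_n(\lambda/2)^2\exp\Big(\frac{\lambda^2\delta^2}{2n^4}\Big). \tag{3}$$

Also $|C_1-\tilde C_1|\le\delta$, so $M_1(\lambda)\le e^{\lambda^2\delta^2/2}$. By induction from (3),
$$M_n(\lambda)\le e^{\lambda^2\delta^2s_n/2},\qquad\text{where } s_1=1,\quad s_{n+1}=\frac{s_n}2+\frac1{n^4}.$$
The numerical sequence $u_n=n^4s_n$ is bounded, because
$$u_{n+1}=\Big(1+\frac1n\Big)^4\Big(\frac{u_n}2+1\Big)\le\frac34u_n+\frac32\qquad(n\ge10).$$

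Set $K=b^4\delta^2\sup_nu_n$. By (2), $|R_n-\tilde R_n|\le b^2n^2|C_n-\tilde C_n|$. Jensen's inequality and symmetry now give
$$\mathbf E\,e^{\lambda(R_n-\mathbf ER_n)}\le\mathbf E\,e^{\lambda(R_n-\tilde R_n)}=\mathbf E\cosh\big(\lambda(R_n-\tilde R_n)\big)\le M_n(b^2n^2\lambda)\le e^{K\lambda^2/2}. \tag{4}$$

Markov's inequality with $\lambda=\pm t/K$ proves the tail bound. Integrating the tail bound controls every absolute central moment of $R_n$, including the variance. Finally, by (2),
$$\operatorname{Var}C_n\le\mathbf E\Big[\Big(\frac1{R_n}-\frac1{\mathbf ER_n}\Big)^2\Big]\le\frac{\operatorname{Var}R_n}{(an)^4}=O(n^{-4}).\qquad\blacksquare$$

## 4. The mean: proof of (ii)

Write $h(Y)=1/\mathbf E[1/Y]$ for the harmonic mean of a positive random variable $Y$. We first show that
$$h(Y)=\mathbf EY-\frac{\operatorname{Var}Y}{\mathbf EY}+O(n^{-2})\qquad\text{for }Y=R_n\text{ and for }Y=H_n. \tag{5}$$

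In both cases $Y\in[an,bn]$. In both cases the second and third absolute central moments of $Y$ are $O(1)$, by (i) and the identity $H_n=R_{n+1}-X$. Put $m=\mathbf EY$ and $Z=(Y-m)/m$, and take expectations in
$$\frac mY=\frac1{1+Z}=1-Z+Z^2-\frac mY\,Z^3.$$
Since $m/Y\le b/a$, we get $m/h(Y)=1+\varepsilon$, where
$$\varepsilon=\frac{\operatorname{Var}Y}{m^2}+O(n^{-3})=O(n^{-2}).$$
By Jensen's inequality $\varepsilon\ge0$. Hence $h(Y)=m\,(1-\varepsilon+O(\varepsilon^2))$, which gives (5).

Now let $h_n=h(R_n)=1/\mathbf EC_n\in[an,bn]$. The recursion (1) gives three exact identities:
$$h(H_n)=h_n,\qquad \mathbf ER_{n+1}=\mathbf EH_n+\mu,\qquad \operatorname{Var}R_{n+1}=\operatorname{Var}H_n+\sigma^2.$$
By (5) and the first two identities, $\mathbf EH_n$ and $\mathbf ER_{n+1}$ both equal $h_n+O(1)$. Their reciprocals therefore equal $1/h_n+O(n^{-2})$. So (5), applied to $H_n$ and to $R_{n+1}$, reads
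$$\begin{aligned}
h_n&=\mathbf EH_n-\frac{\operatorname{Var}H_n}{h_n}+O(n^{-2}),\\
h_{n+1}&=\mathbf EH_n+\mu-\frac{\operatorname{Var}H_n+\sigma^2}{h_n}+O(n^{-2}).
\end{aligned}$$
On subtracting, the unknown mean and variance of $H_n$ cancel:
$$h_{n+1}-h_n=\mu-\frac{\sigma^2}{h_n}+O(n^{-2}). \tag{6}$$

It remains to sum (6). Its right side is $\mu+O(1/n)$, so $h_n=\mu n+O(\ln(2n))$, and hence
$$\frac1{h_n}=\frac1{\mu n}+O\Big(\frac{\ln(2n)}{n^2}\Big).$$
Substitute this back into (6), and use $\ln(n+1)-\ln n=1/n+O(n^{-2})$. The sequence $g_n=h_n-\mu n+(\sigma^2/\mu)\ln n$ then has summable increments $O(n^{-2}\ln(2n))$, and $g_1=O(1)$. It therefore converges to some $c=O(1)$. Summing the increments from $n$ onwards gives
$$h_n=\mu n-\frac{\sigma^2}\mu\ln n+c+O\Big(\frac{\ln n}n\Big)\qquad(n\ge2).$$

Both expansions in (ii) follow. Indeed, $\mathbf ER_n=h_n+O(1/n)$ by (5), and
$$\mathbf EC_n=\frac1{h_n}=\frac1{\mu n}-\frac{h_n-\mu n}{\mu^2n^2}+O\Big(\frac{\ln^2n}{n^3}\Big).\qquad\blacksquare$$

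## 5. Two variants

The proof also covers the two variants of the model mentioned in [1].

**Rooting at a vertex.** Take the complete binary tree of height $n$, with resistances $2^dX_e$ on the edges at depths $d=1,\dots,n$. Its effective resistance has the law of $H_n$. Since $X$ is independent of $H_n$ and $\mathbf Ee^{\lambda(X-\mu)}\ge1$, the bound (4) for $R_{n+1}$ gives $\mathbf Ee^{\lambda(H_n-\mathbf EH_n)}\le e^{K\lambda^2/2}$. Also $\mathbf E[1/H_n]=1/h_n$ and $\mathbf EH_n=h_n+O(1/n)$. So the theorem holds for this network with the same $K$ and $c$.

**$k$-ary trees.** For the $k$-ary tree with resistances $k^dX_e$, where $k\ge2$, the variable $1/H_n$ is an average of $k$ independent copies of $C_n$. In (3), $M_n(\lambda/2)^2$ becomes $M_n(\lambda/k)^k$, so $s_n/2$ improves to $s_n/k$. The rest of the proof is unchanged.
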